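\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\rr}{\mathfrak r}
\newcommand{\s}{\mathfrak s}
\newcommand{\Nm}{\mathrm N}
\newcommand{\C}{\mathbb C}
\begin{document}

\begin{center}
{\Large\bf On the conditions that fix the gauge in the current system
for the tetrahedron equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}:
Sergeev's current system solves the functional tetrahedron equation in
noncommuting variables, but only up to a gauge ambiguity. We find all
nondegenerate conditions on a single vertex that remove this ambiguity
and impose nothing more, for coefficients in an arbitrary finite
dimensional associative algebra. They correspond to the splittings of the
algebra into a right ideal and a subspace containing all commutators.
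The two trivial splittings give the discrete Darboux system and the
Zamolodchikov--Bazhanov--Baxter map. The others give tetrahedron maps
that mix the two. For $N\times N$ matrices with $N\ge2$ only the Darboux
system survives.}

\section{Introduction}

The Zamolodchikov--Bazhanov--Baxter (ZBB) model \cite{Z,BB} has a
classical counterpart. It is a rational map $R$ obeying the functional
tetrahedron equation (FTE)
\begin{equation}\label{fte}
R_{123}\,R_{145}\,R_{246}\,R_{356}=R_{356}\,R_{246}\,R_{145}\,R_{123}\;.
\end{equation}
Sergeev \cite{S1} found the linear problem behind this map. Every crossing
of two lines in the plane sends currents into its four faces, and the
currents in each closed face add up to zero. The coefficients transform
under the Yang--Baxter flip of a triangle so that the outer currents stay
the same. No commutativity is needed for this. However, the three new
coefficients that point into the new triangle are found only up to a
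common factor. In general one therefore has a correspondence with a gauge
ambiguity, and not a map.

Two ways of removing the ambiguity are well known. The first is to keep
the cross-ratio of the four coefficients of every vertex constant. For
commuting coefficients this gives the ZBB map, and for the local Weyl
algebra its quantization \cite{S1,S2,S3}. The second comes from the
transposed linear problem, which describes quadrilateral lattices
\cite{DS}. In their affine gauge the four coefficients add up to zero.
This gives the discrete Darboux system, also for matrices and division
rings \cite{BK,D,ABS}.

It was suggested in \cite{S1} that matrix coefficients might lead to
further solutions. In \cite[Section 2.1]{S3} Sergeev asked for a
classification of the conditions on a vertex that remove the ambiguity,
and called this the main mathematical problem of the approach. Later work
has produced particular gauges for related correspondences: see
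\cite{DK} for the three-term linear problem of Desargues lattices, and
\cite{IK} for the local Yang--Baxter equation. The classifications
\cite{TW,PS} deal with scalar lattice systems of a prescribed form. We do
not know of an answer to Sergeev's question, even for numbers.

In this paper we answer it for all conditions that fix the gauge of each
face and impose nothing more. The coefficients lie in any finite
dimensional associative algebra $\A$. The conditions may be arbitrary
analytic ones, and may differ from vertex to vertex. Up to a constant
gauge transformation, the answer is
\begin{equation}\label{answer}
a+b+c+d\in\rr\;,\qquad \Nm(a)\,\Nm(d)=\kappa\,\Nm(b)\,\Nm(c)\;.
\end{equation}
Here $a,b,c,d$ are the coefficients of a vertex, $\rr$ is a right ideal
that contains no nonzero sum of commutators, and $\Nm$ is a possibly
multivalued homomorphism from the invertible elements of $\A$ onto those
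of $1+\rr$. The known gauges are the cases $\rr=\A$ and $\rr=0$.

Section 2 states the result. Section 3 constructs the $R$-operators and
proves the FTE. Section 4 shows that there are no other conditions, and
Section 5 treats particular algebras.

\section{Formulation of the system and of the result}

Let $\A$ be an associative algebra with unit, of finite dimension $n$
over $\mathbb R$, and let $G$ be its group of invertible elements.
Complex algebras are regarded as real ones. ``Analytic'' means real
analytic, so holomorphic and algebraic conditions are included.
``Generic'' refers to an open dense set.

We recall the rules of \cite{S1,S3}. A vertex is a quadruple
$(a,b,c,d)\in G^4$, taken up to a common right factor. It carries an
internal current $\phi\in\A$ and sends $a\phi,b\phi,c\phi,d\phi$ into its
four faces, where $a$ is opposite to $d$ and $b$ to $c$. In the notation
of \cite{S1} these currents are $J,\Phi,\Phi',J'$, and
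$(a,b,c,d)=(1,i\overline w,-iu,-w^{-1}u)$.

The current of a face is the sum of what it receives, and it must vanish
for a closed face. Two graphs are \emph{equivalent} if they allow the same
collections of outer currents. A \emph{gauge transformation} of a face
multiplies all coefficients pointing into it by one element of $G$ on the
left.

The flip takes a symmetric form in the following notation. Number the six
outer faces of a triangle cyclically by $v\in\mathbb Z_6$. In one of the
two triangles the face $v$ touches only one vertex. Call this vertex
$V_v$. The left triangle consists of $V_1,V_3,V_5$ and the right one of
$V_2,V_4,V_6$. The vertices $V_v$ and $V_{v+3}$ are crossings of the same
two lines.

Normalize the coefficient of $V_v$ pointing into the face $v$ to $1$, so
that the internal current of $V_v$ is the outer current $e_v$. Let
$x_v,y_v,z_v$ be the coefficients pointing into the faces $v-1$, $v+1$ and
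the inner face.\footnote{For the orientations of \cite{S1}, the quadruple
$(1,x_v,y_v,z_v)$ represents $(d,b,c,a)$ for $v=1,2$, $(c,d,a,b)$ for
$v=3$, $(a,c,b,d)$ for $v=4,5$, and $(b,a,d,c)$ for $v=6$.}
The right triangle is the system
\begin{equation}\label{tri}
z_2e_2+z_4e_4+z_6e_6=0\;,\qquad
e_w=x_{w+1}e_{w+1}+y_{w-1}e_{w-1}\quad(w=1,3,5)\;.
\end{equation}
The left triangle is obtained by shifting all indices by one. Put
\[
\alpha_v=z_vx_v^{-1}\;,\qquad\beta_v=z_vy_v^{-1}\;,\qquad
h=\beta_4-\alpha_6\;.
\]
The solutions of (\ref{tri}) with $e_5=0$ are the right multiples of the
solution $f$ with
\begin{equation}\label{f}
\begin{aligned}
&f_5=0\;,\quad f_6=x_6^{-1}\;,\quad f_4=-y_4^{-1}\;,\quad f_2=z_2^{-1}h\;,\\
&f_1=x_2f_2+y_6f_6\;,\quad f_3=y_2f_2+x_4f_4\;.
\end{aligned}
\end{equation}
In an equivalent left triangle we must have $f_6=x_1f_1$, $f_4=y_3f_3$ and
$z_1f_1+z_3f_3=0$. These relations and their shifts give, for every $v$,
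\begin{gather}
\begin{aligned}
x_v^{-1}&=y_{v-1}+\alpha_{v+1}^{-1}(\beta_{v+3}-\alpha_{v-1})\,x_{v-1}\;,\\
y_v^{-1}&=x_{v+1}+\beta_{v-1}^{-1}(\alpha_{v+3}-\beta_{v+1})\,y_{v+1}\;,
\end{aligned}\label{flip}\\
\alpha_v^{-1}\beta_{v+2}=x_{v+5}^{-1}\,y_{v+3}\;.\label{side}
\end{gather}
Conversely, suppose that the right hand sides of (\ref{flip}) are
invertible for odd $v$. Then $f_1$ and $f_3$ are invertible, and by this
and its shifts any two odd currents are free coordinates on the solutions
of (\ref{tri}). Expressing the other currents through them gives an
equivalent left triangle. It is unique up to a gauge transformation of its
inner face. The same holds with left and right exchanged. This is the
correspondence of \cite{S1}.

The space of vertices has dimension $3n$, and the gauge group of a face
has dimension $n$. On a lattice any of the four faces of a vertex may be
the one created by a flip. This leads to the following definitions.

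A \emph{gauge condition} is a connected (immersed) analytic submanifold
$X$ of dimension $2n$ in the space of vertices, transversal to the gauge
orbits of each of the four faces. Equivalently, each of the pairs
\[
(x,y)\;,\quad(x,z)\;,\quad(y,z)\;,\quad(\alpha,\beta)
\]
is a system of local coordinates on $X$. Six gauge conditions
$X_1,\dots,X_6$ form an \emph{admissible system} if some analytic
diffeomorphism between nonempty open subsets of $X_1\times X_3\times X_5$
and $X_2\times X_4\times X_6$ takes every triangle to an equivalent one.

A \emph{splitting} of $\A$ is a decomposition of real vector spaces
\[
\A=\rr\oplus\s\;,\qquad \rr\A\subset\rr\;,\qquad[\A,\A]\subset\s\;.
\]
Let $\chi:\A\to\rr$ be the projection along $\s$, and consider the relations
\begin{equation}\label{st}
1+x+y+z\in\rr\;,\qquad
\Omega:=\chi\bigl(dz\,z^{-1}-dx\,x^{-1}-dy\,y^{-1}\bigr)=0\;.
\end{equation}

\begin{theorem}\label{main}
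{\rm(i)} For every splitting, the second relation in (\ref{st}) foliates
the locus given by the first. The leaves are gauge conditions; call them
\emph{standard}. If all vertices of two equivalent triangles lie on this
locus, then the six leaves through them form an admissible system.

{\rm(ii)} For every admissible system there are a splitting and a constant
gauge transformation of the eight faces, after which each $X_v$ is an open
part of a standard condition for this splitting.
\end{theorem}

The ideal $\rr$ is commutative, because $[\rr,\rr]\subset\rr\cap\s=0$.
So $G_\rr=G\cap(1+\rr)$ is an abelian group, and $\chi$ is a homomorphism
of Lie algebras onto its Lie algebra. A \emph{norm} is an analytic
homomorphism $\Nm:G\to G_\rr$ that has differential $\chi$ and is the
identity on $G_\rr$. When a norm exists, (\ref{st}) integrates to
(\ref{answer}) with a constant $\kappa\in G_\rr$. For generic $x,y$ it
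is then solved by
\begin{equation}\label{Z}
z_v=-\kappa_v\;\Nm\bigl(-x_vy_v(1+x_v+y_v)^{-1}\bigr)\,(1+x_v+y_v)\;.
\end{equation}
Here $\kappa_v=\Nm(z_vx_v^{-1}y_v^{-1})$ equals $\kappa^{-1}$ for $v=3,6$
and $\kappa$ otherwise.

\begin{theorem}\label{FTE}
Let $\Nm$ be a norm, and assign a constant $\kappa\in G_\rr$ to each pair
of lines. A generic triangle obeying (\ref{answer}) has exactly one
equivalent opposite triangle obeying (\ref{answer}) with the same
constants. The resulting map $R$ is given by (\ref{flip}) and (\ref{Z}),
with $\kappa_{v+3}=\kappa_v$. It satisfies the FTE (\ref{fte}) for any
six constants. If $\Nm$ is rational, then $R$ is birational.
\end{theorem}

\section{Standard conditions and the $R$-operator}

The flip has two conservation laws, one for each relation in (\ref{st}).

\begin{lemma}\label{cons}
{\rm(a)} Let $\psi_1,\dots,\psi_6$ be elements of a right $\A$-module, and
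put $L_v=\psi_v+\psi_{v-1}x_v+\psi_{v+1}y_v$. For equivalent triangles,
\[
L_1z_1^{-1}=L_3z_3^{-1}=L_5z_5^{-1}\quad\Longleftrightarrow\quad
L_2z_2^{-1}=L_4z_4^{-1}=L_6z_6^{-1}\;.
\]
{\rm(b)} On any analytic family of pairs of equivalent triangles,
$\Omega_v-\Omega_{v+2}=\Omega_{v+3}-\Omega_{v+5}$. If there is a norm,
then also $\kappa_v\kappa_{v+2}^{-1}=\kappa_{v+3}\kappa_{v+5}^{-1}$.
\end{lemma}

\begin{proof}
(a) On every solution,
\[
\sum_w\psi_we_w=\sum_{v\ \rm odd}L_ve_v=\sum_{v\ \rm even}L_ve_v\;.
\]
The three elements $z_ve_v$ of one parity are arbitrary except that their
sum is zero. So each of the two statements says that $\sum\psi_we_w$
vanishes on all solutions.

(b) Since $\chi$ vanishes on commutators, $g\mapsto\chi(dg\,g^{-1})$ takes
products to sums. Apply it to (\ref{side}) for $v$ and for $v+3$, and
subtract. The same computation works with $\Nm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
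The form $\Omega$ is closed, because $d(dg\,g^{-1})$ takes values in
$[\A,\A]$. In homogeneous form, (\ref{st}) says that $a+b+c+d\in\rr$ and
that $\chi(da\,a^{-1}-db\,b^{-1}-dc\,c^{-1}+dd\,d^{-1})=0$. On an
infinitesimal gauge transformation $\dot a=\gamma a$, the linearizations
of these relations take the values
\[
(\gamma a\bmod\rr,\ \chi(\gamma))\in(\A/\rr)\oplus\rr\;.
\]
This is a bijective function of $\gamma$, since $\rr\cap\s=0$. The other
three faces are treated in the same way. So the leaves exist, have
dimension $2n$, and are transversal to all four gauge orbits.

Now move the three odd vertices a little along their leaves. The even
vertices are then determined up to gauge. By transversality there is a
unique nearby gauge in which $V_2$ stays on its leaf. Apply
Lemma~\ref{cons} to the module $\A/\rr$ with all $\psi_w=1$. The relations
$L_vz_v^{-1}=-1$ and $\Omega_v=0$ hold for $v=1,3,5,2$, and therefore for
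$v=4,6$. So $V_4$ and $V_6$ stay on their leaves. The same construction
from right to left gives the inverse map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FTE}]
First note that, given $\kappa$, three coefficients of a vertex obeying
(\ref{answer}) determine the fourth. Indeed, if $(a,b,c,d)$ and
$(a,b,c,gd)$ both obey it, then $(g-1)d\in\rr$. So $g\in G_\rr$, and
$g=\Nm(g)=1$.

For fixed $V_1,V_3$, formulas (\ref{flip}) give $x_2^{-1}$ and $y_2^{-1}$
as bijective affine functions of $\beta_5$ and $\alpha_5$. These are local
coordinates for $V_5$. The same applies to $v=4,6$. So for a generic left
triangle obeying (\ref{answer}) the flip exists, and all $1+x_v+y_v$ are
invertible. Choose the gauge in which $z_2$ is given by (\ref{Z}) with
$\kappa_2=\kappa_5$. By Lemma~\ref{cons}, $V_4$ and $V_6$ obey
(\ref{answer}) with $\kappa_4=\kappa_1$ and $\kappa_6=\kappa_3$. This
defines $R$ uniquely. The inverse is given by the same formulas. Since $R$
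is a local diffeomorphism, both sides of (\ref{fte}) are defined
generically.

The two sides of (\ref{fte}) produce equivalent coefficients on the same
graph of four lines. We show that they differ at most by gauge
transformations of the closed faces. This is a form of the four
dimensional consistency of quadrilateral lattices \cite{DS,D,ABS}, and we
give a proof valid over $\A$. Label the vertices by pairs of lines. The
closed faces are
\[
\{12,13,23\}\;,\quad\{23,24,34\}\;,\quad\{13,14,24,23\}\;,
\]
and the outer faces are
\[
\{12\},\ \{12,13\},\ \{13,14\},\ \{14\},\ \{14,24\},\ \{24,34\},\
\{34\},\ \{34,23,12\}\;.
\]
Regard the internal currents $\phi_{ij}$ as linear functions on the
solutions. They generate a free left module of rank three, which is also
generated by the outer currents. Since all coefficients are invertible,
the equations of the closed faces show that each of the triples
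\[
(\phi_{12},\phi_{23},\phi_{34}),\quad(\phi_{13},\phi_{23},\phi_{24}),\quad
(\phi_{12},\phi_{13},\phi_{14}),\quad(\phi_{14},\phi_{24},\phi_{34})
\]
is a basis.

The outer currents give $\phi_{12},\phi_{14},\phi_{34}$ up to invertible
factors. They also give the submodules
\begin{gather*}
\langle\phi_{12},\phi_{13}\rangle=\langle\phi_{12},\phi_{23}\rangle\;,\qquad
\langle\phi_{13},\phi_{14}\rangle\;,\\
\langle\phi_{14},\phi_{24}\rangle\;,\qquad
\langle\phi_{24},\phi_{34}\rangle=\langle\phi_{23},\phi_{34}\rangle\;.
\end{gather*}
Their intersections give $\phi_{13},\phi_{24},\phi_{23}$ up to invertible
factors. All these factors can be absorbed into the right factors of the
vertices. The currents entering one outer face are independent, so their
coefficients are now determined. The currents entering one closed face
satisfy a single relation, so their coefficients are determined up to
gauge.

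Finally, each of the vertices $12$, $34$, $14$ has three outer faces, and
their fourth faces are the three closed ones. By the first paragraph of
the proof, the three gauge transformations are trivial.
\end{proof}

If no single valued norm exists, $R$ is still defined locally by
Theorem~\ref{main}(i). The same argument, with transversality in the last
step, shows that the two sides of (\ref{fte}) coincide as germs once the
leaves are chosen so that they agree at one point.

\section{There are no other conditions}

We now prove Theorem~\ref{main}(ii). The idea is to move one vertex of the
left triangle. The resulting motion of the opposite vertex is expressed
through the two other vertices of the right triangle, and this separates
the variables.

Let the right triangles run over a product of open sets
$U_2\times U_4\times U_6$ in the image of the given diffeomorphism. We
shrink these sets when necessary. The conclusions will be analytic
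identities, so they extend to the connected manifolds $X_v$. Since
$(\alpha_v,\beta_v)$ are coordinates, we may assume that $h$ and its
shifts by $2$ and $4$ are invertible. Every statement below also holds
after these shifts.

For a vector $\tau=(\dot x,\dot y,\dot z)$ at the vertex $V_v$, put
\[
\omega(\tau)=(\dot x,\dot y,\dot z)\,z^{-1},\quad
\rho^+(\tau)=(\dot y\,y^{-1},\dot\alpha\,\alpha^{-1}),\quad
\rho^-(\tau)=(\dot x\,x^{-1},\dot\beta\,\beta^{-1}).
\]
Let $T_v$ be the tangent space of $X_v$, and define:
\begin{itemize}
\item $K_v\subset\A^3$, the real span of $\omega(T_v)$ over all points of
$U_v$. By analyticity it does not change when $U_v$ shrinks. Write
$\dim K_v=2n+k_v$.
\item $H_v^\pm=\rho^\pm(T_v)\subset\A^2$, which may depend on the point.
We may assume that its dimension $2n-r_v^\pm$ is constant.
\end{itemize}

\subsection{The motion of one vertex}

The pairs of vectors at $V_4,V_6$ with
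$\rho^+(\tau_4)=\rho^-(\tau_6)=(\eta,\zeta)$ are
\begin{equation}\label{pairs}
\tau_4=(p,\ \eta,\ \alpha_4p+\zeta\beta_4)\,y_4\;,\qquad
\tau_6=(\eta,\ q,\ \beta_6q+\zeta\alpha_6)\,x_6\;,
\end{equation}
where $p,q,\eta,\zeta\in\A$. Let $D$ be the space of such pairs with
$\tau_4\in T_4$ and $\tau_6\in T_6$, and put
\begin{equation}\label{Theta}
\Theta(\tau_4,\tau_6)=(-q,\ p,\ \alpha_4p-\beta_6q+\zeta h)\,h^{-1}\;.
\end{equation}
Neither $D$ nor $\Theta$ depends on $V_2$.

\begin{lemma}\label{move}
$\Theta$ is injective on $D$, and $K_2\subset\Theta(D)$.
\end{lemma}

\begin{proof}
Move $V_5$ along $X_5$, keeping $V_1$ and $V_3$ fixed. Let
$(\tau_2,\tau_4,\tau_6)$ be the velocity of the right triangle. These
velocities form a space of dimension $2n$.

The solutions with $e_5=0$ do not involve $V_5$. So the solution $f$ of
(\ref{f}), taken at the initial moment, satisfies (\ref{tri}) throughout
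the motion. Differentiating (\ref{tri}) gives
\begin{gather*}
\dot x_6f_6+\dot y_4f_4=0\;,\\
\dot x_2f_2=-\dot y_6f_6\;,\qquad\dot y_2f_2=-\dot x_4f_4\;,\qquad
\dot z_2f_2=-\dot z_4f_4-\dot z_6f_6\;.
\end{gather*}
By (\ref{side}), $\alpha_4^{-1}\beta_6=x_3^{-1}y_1$ is also constant. This
and the first equation say that $(\tau_4,\tau_6)\in D$. The other three
equations say that $\omega(\tau_2)=\Theta(\tau_4,\tau_6)$.

If $\Theta$ vanishes on an element of $D$, then $p=q=\zeta=0$. In that
case $\tau_4=(0,\eta y_4,0)$ is tangent to a gauge orbit, so $\eta=0$.
Thus $\Theta$ is injective on $D$, and $\tau_2$ determines the whole
velocity. Consequently $\tau_2$ runs over all of $T_2$. So
$\omega(T_2)\subset\Theta(D)$ for every $V_2\in U_2$.
\end{proof}

\subsection{Counting dimensions}

For $s\in\A$ put
\[
F_v^+(s)=\{t:\ (t,0,st)\in K_v\}\;,\qquad
F_v^-(s)=\{t:\ (0,t,st)\in K_v\}\;.
\]
These are the kernels of two linear maps $\A\to\A^3/K_v$. By
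transversality the maps are surjective at $s=0$. Hence there is a Zariski
open set $O\ni0$ on which they are surjective for $v=2,4,6$. On $O$ the
spaces $F_v^\pm(s)$ have dimension $k_v$ and depend rationally on $s$. We
may assume that all $\alpha_v,\beta_v$ with even $v$ lie in $O$.

A vector of $T_v$ killed by $\rho^+$ has $\omega=(t,0,\alpha_vt)$ with
$t\in F_v^+(\alpha_v)$. So $r_v^+\le k_v$, and likewise $r_v^-\le k_v$.
On the other hand, Lemma~\ref{move} gives
\[
2n+k_2\le\dim D=4n-\dim(H_4^++H_6^-)\le2n+\min(r_4^+,r_6^-)\;.
\]
Hence $k_2\le\min(r_4^+,r_6^-)\le\min(k_4,k_6)$. By cyclic symmetry all
the numbers $k_v,r_v^\pm$ have a common value $r$, and all these
inequalities are equalities. In particular,
\begin{equation}\label{eq}
\Theta(D)=K_2\;,\qquad H_4^+=H_6^-\;.
\end{equation}
Since $V_4$ and $V_6$ are independent, the spaces $H_v^\pm$ do not depend
on the point. Moreover, every $t\in F_v^+(\alpha_v)$ comes from a vector
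of $T_v$ killed by $\rho^+$, and for either sign
\begin{equation}\label{T}
T_v=\{\tau:\ \omega(\tau)\in K_v,\ \rho^\pm(\tau)\in H_v^\pm\}\;.
\end{equation}
Indeed, the right hand side contains $T_v$ and has dimension at most
$r+(2n-r)$.

\subsection{The subspace $\s$}

Fix an even $v$ and omit it from the notation. Write $\xi=\dot xx^{-1}$,
$\eta=\dot yy^{-1}$, $\theta=\dot zz^{-1}$. By (\ref{T}), the
$n$-dimensional space of linear forms vanishing on $T$ is the direct sum
of two families, of dimensions $n-r$ and $r$:
\begin{align*}
&\lambda_1(\xi\alpha^{-1})+\lambda_2(\eta\beta^{-1})+\lambda_3(\theta)\;,
&&\lambda\in K^\perp\;,\\
&\mu(\eta)+\nu(\theta-\alpha\xi\alpha^{-1})\;,&&(\mu,\nu)\in(H^+)^\perp\;.
\end{align*}
By transversality, a form vanishing on $T$ is determined by its
$\theta$-part, and also by its $\xi$-part.

Take $(\mu',\nu')\in(H^-)^\perp$. The form
$\mu'(\xi)+\nu'(\theta-\beta\eta\beta^{-1})$ vanishes on $T$, so it is a
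sum of one form from each family. The equation $\nu'=\lambda_3+\nu$
determines $\lambda$ and $(\mu,\nu)$, so they do not depend on the point.
Comparing the $\xi$-parts at $\xi=t\alpha$ gives
\[
\mu'(t\alpha)+\nu(\alpha t)=\lambda_1(t)\;.
\]
This holds for $\alpha$ in an open set, hence for all $\alpha\in\A$.
At $\alpha=0$ we get $\lambda_1=0$, so $\lambda=0$ and $\nu'=\nu$. At
$\alpha=1$ we get $\mu'=-\nu$, and then $\nu(\alpha t)=\nu(t\alpha)$ for
all $\alpha,t$. The $\eta$-parts now give $\mu=-\nu$.

Let $\s$ be the common kernel of the functionals $\nu$ so obtained. It
contains $[\A,\A]$ and has codimension $r$, and
\begin{equation}\label{H}
H^+=H^-=\{(\eta,\zeta):\ \zeta-\eta\in\s\}\;.
\end{equation}
By (\ref{eq}), $\s$ is the same for $v=2,4,6$. On each of these $X_v$ the
form $dz\,z^{-1}-dx\,x^{-1}-dy\,y^{-1}$ takes values in $\s$.

\subsection{The linear law}

\begin{lemma}\label{module}
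$K_v$ is a right submodule of $\A^3$ for $v=2,4,6$.
\end{lemma}

\begin{proof}
Take $\tau_6=0$ and $\omega(\tau_4)=(t,0,\alpha_4t)$ with
$t\in F_4^+(\alpha_4)$. This pair lies in $D$, with $p=t\beta_4$ and
$q=\eta=\zeta=0$. By (\ref{Theta}) and (\ref{eq}),
\[
(0,t,\alpha_4t)\,\beta_4h^{-1}\in K_2\;.
\]
As $V_6$ varies, $\beta_4h^{-1}$ fills an open set, which spans $\A$.
Hence $F_4^+(\alpha_4)\,\A\subset F_2^-(\alpha_4)$. Both
$F_4^+(\alpha_4)$ and $F_2^-(\alpha_4)$ have dimension $r$. So they
coincide and form a right ideal. Thus $F_2^-(s)$ is a right ideal for $s$
in an open set. It depends rationally on $s\in O$, so the same is true at
$s=0$. In other words, $K_2\cap(0,\A,0)$ is a submodule.

On $X_2$ the form $\omega$ takes values in the fixed space $K_2$, and so
does $d\omega=\omega\wedge\theta$, where $\theta=dz\,z^{-1}$. Therefore
\[
\omega(\sigma)\,\theta(\tau)-\omega(\tau)\,\theta(\sigma)\in K_2
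\qquad(\sigma,\tau\in T_2)\;.
\]
Here $\theta(\tau)$ takes all values in $\A$. It follows that
$\omega(\sigma)\A\subset K_2$ whenever $\theta(\sigma)=0$ or
$\theta(\sigma)=1$.

Fix $\sigma_1\in T_2$ with $\theta(\sigma_1)=1$, and take any element of
$K_2$. Remove its third component by subtracting a right multiple of
$\omega(\sigma_1)$. Then remove its first component by subtracting some
$\omega(\sigma)$ with $\theta(\sigma)=0$; this is possible because $(x,z)$
are coordinates. The remainder lies in $K_2\cap(0,\A,0)$. Each of the
three summands stays in $K_2$ under right multiplication by $\A$.
\end{proof}

Let $M_v=\A^3/K_v$, and let $m_v^x,m_v^y,m_v^z$ be the classes of the three
unit vectors. The condition $\omega(\tau)\in K_v$ now reads
\begin{equation}\label{lin}
m_v^x\dot x+m_v^y\dot y+m_v^z\dot z=0\;.
\end{equation}
By transversality each of these three elements generates $M_v$. So do
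$m_v^x+m_v^zs$ and $m_v^y+m_v^zs$ for $s\in O$.

We next match the three modules. Put $\zeta=\eta$ in (\ref{pairs}). By
(\ref{T}) and (\ref{H}), the pair lies in $D$ exactly when
\begin{align*}
E_4&:=(m_4^x+m_4^z\alpha_4)\,p+m_4^y\eta+m_4^z\eta\beta_4=0\;,\\
E_6&:=(m_6^y+m_6^z\beta_6)\,q+m_6^x\eta+m_6^z\eta\alpha_6=0\;.
\end{align*}
By (\ref{eq}), these two equations imply
\[
E_2:=(m_2^y+m_2^z\alpha_4)\,p-(m_2^x+m_2^z\beta_6)\,q+m_2^z\eta h=0\;.
\]
Hence $E_2=S_4E_4-S_6E_6$ identically in $p,q,\eta$, for some real linear
maps $S_4:M_4\to M_2$ and $S_6:M_6\to M_2$. These maps may depend on
$V_4,V_6$. The terms with $p$ and $q$ give
\begin{equation}\label{S}
\begin{aligned}
S_4\bigl((m_4^x+m_4^z\alpha_4)\,p\bigr)&=(m_2^y+m_2^z\alpha_4)\,p\;,\\
S_6\bigl((m_6^y+m_6^z\beta_6)\,q\bigr)&=(m_2^x+m_2^z\beta_6)\,q\;.
\end{aligned}
\end{equation}
So $S_4$ and $S_6$ are surjective homomorphisms between modules of equal
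dimension, that is, isomorphisms. Also $S_4$ depends only on $\alpha_4$,
and $S_6$ only on $\beta_6$. For $p=q=0$ and $\eta=1$ we get
\[
m_2^z(\beta_4-\alpha_6)
=S_4m_4^y+(S_4m_4^z)\,\beta_4-S_6m_6^x-(S_6m_6^z)\,\alpha_6\;.
\]
The elements $\alpha_4,\beta_4,\alpha_6,\beta_6$ are independent
coordinates. Varying $\beta_4$ and $\alpha_6$ gives
\[
S_4m_4^z=m_2^z=S_6m_6^z\;,\qquad S_4m_4^y=S_6m_6^x\;.
\]
Since $m_4^z$ and $m_6^z$ are generators, $S_4$ and $S_6$ are constant.
Then (\ref{S}) gives $S_4m_4^x=m_2^y$ and $S_6m_6^y=m_2^x$.

We may therefore identify the three modules with one module $M$ of
dimension $n-r$, and put
\[
\psi'=m_2^z=m_4^z=m_6^z,\quad\psi_1=m_6^y=m_2^x,\quad
\psi_3=m_2^y=m_4^x,\quad\psi_5=m_4^y=m_6^x.
\]
Integrating (\ref{lin}), with constants $\psi_2,\psi_4,\psi_6\in M$, gives
\begin{equation}\label{kirch}
\psi_v+\psi_{v-1}x_v+\psi_{v+1}y_v+\psi'z_v=0
\quad\mbox{on }X_v\;,\qquad v=2,4,6\;.
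\end{equation}

\subsection{End of the proof}

Let $\rr=\{t\in\A:\psi't=0\}$. This is a right ideal of dimension $r$. If
$\theta\in\rr\cap\s$, then by (\ref{T}), (\ref{H}) and (\ref{lin}) the
gauge direction $(0,0,\theta z_2)$ is tangent to $X_2$, so $\theta=0$.
Thus $\A=\rr\oplus\s$ is a splitting, and $\Omega_v=0$ for even $v$.

Now apply Lemma~\ref{cons}. On an open subset of
$X_1\times X_3\times X_5$ we obtain
\[
L_1z_1^{-1}=L_3z_3^{-1}=L_5z_5^{-1}\;,\qquad\Omega_1=\Omega_3=\Omega_5\;.
\]
Each term depends on its own vertex only. So the first three terms equal a
constant $-\psi''\in M$, and the three forms vanish. Hence (\ref{kirch})
also holds for odd $v$, with $\psi''$ in place of $\psi'$.

At any vertex, the differential of the linear law vanishes on $T_v$, and
$T_v$ is complementary to the gauge directions of each face. So each of the
four $\psi$'s at this vertex generates the same submodule as all four
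together. It follows that each of $\psi_1,\dots,\psi_6,\psi''$ generates
$M$.

We use Bass's theorem \cite[(20.9)]{L}: if $\rr$ is a right ideal of a
semilocal ring $\A$ and $s\A+\rr=\A$, then $s+\rr$ contains an invertible
element. Finite dimensional algebras are semilocal. So every generator of
$M=\psi'\A$ has the form $\psi'g$ with $g\in G$. Apply to each face the
corresponding gauge transformation $g$. This does not change the forms
$\Omega_v$, and it turns all six linear laws into
$\psi'(1+x_v+y_v+z_v)=0$. Thus each $X_v$ lies in a leaf of (\ref{st}).
The dimensions agree, so it is open in that leaf. Theorem~\ref{main} is
proved.\qed

\section{Partial cases}

\paragraph{Numbers.}
For $\A=\mathbb R$ or $\C$ the ideal $\rr$ is $0$ or $\A$. Up to gauge,
the only admissible conditions are therefore the plane and the quadrics,
\[
a+b+c+d=0\qquad\mbox{and}\qquad ad=\kappa\,bc\;.
\]
The plane gives the Darboux system. On the quadric
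$\kappa=-1/(w\overline w)$, and $R$ is the ZBB map, the case $f=1$ of
\cite{S1}.

\paragraph{Full matrix algebras.}
Let $\A$ be simple and noncommutative. A nonzero right ideal contains a
conjugate of the first row of matrices, and hence a nonzero commutator.
Such a commutator is $E_{12}=[E_{11},E_{12}]$, or $2k=[i,j]$ when $\A$ is
the algebra of quaternions. So $\rr=0$, and \emph{the affine gauge is the
only admissible one}.

In particular, the ZBB condition has no version in fully noncommuting
variables. Let $g_v(x,y)$ be noncommutative rational expressions that are
defined for generic scalars and equal $\kappa_vxy$ on them. At a scalar
point the differential of $g_v$ on complex $N\times N$ matrices is
$\kappa_v(y\,dx+x\,dy)$. So a Zariski open part of the graph $z=g_v(x,y)$
is a gauge condition. If these six conditions were admissible for some
$N\ge2$, each $g_v$ would be affine in $(x,y)$. This is false already on
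scalars.

\paragraph{Mixed maps.}
Other algebras have proper splittings. Each of the following norms is
rational, so Theorem~\ref{FTE} gives a birational solution of the FTE with
a spectral parameter at every vertex. We have not met these maps in the
literature.

\begin{enumerate}
\item Let $\A={\rm Mat}_N(\C)\times\C$, $\rr=0\times\C$ and
$\Nm(g,t)=(1,\,t\det g^{\,m})$ with $m\in\mathbb Z$. The matrix part
evolves by the Darboux system. The scalar part evolves by the flip of
\cite{S1}, with a cross-ratio driven by the determinants of the matrix part.

\item Let $\A$ be the upper triangular $N\times N$ matrices,
$\rr=\C E_{NN}$ and
\[
\Nm(g)={\rm diag}\Bigl(1,\dots,1,\ g_{NN}\prod_{i<N}g_{ii}^{m_i}\Bigr)\;,
\qquad m_i\in\mathbb Z\;.
\]
For $N=2$ and $m_1=0$, formula (\ref{Z}) becomes
\[
z=\begin{pmatrix}-1-x_{11}-y_{11}&-x_{12}-y_{12}\\
0&\kappa\,x_{22}\,y_{22}\end{pmatrix}\;.
\]
The first diagonal entries obey the Darboux system and the second ones the
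ZBB map. The off-diagonal entries are coupled to both through
(\ref{flip}). So the ZBB map does have noncommutative extensions, although
not to full matrix algebras.

\item Let $\A=\C[\varepsilon]/(\varepsilon^2)$, $\rr=\C\varepsilon$ and
$\Nm(g_0+g_1\varepsilon)=1+(g_1/g_0)\,\varepsilon$. With
$x=x_0+x_1\varepsilon$ and $y=y_0+y_1\varepsilon$, the condition is
\[
z=-(1+x_0+y_0)\Bigl(1+\Bigl(k+\frac{x_1}{x_0}+\frac{y_1}{y_0}\Bigr)
\varepsilon\Bigr)\;,\qquad k\in\C\;.
\]
The differential of a tetrahedron map is again a tetrahedron map
\cite{IK2}, but the present one is of a different kind. Its base point
lies on the plane, while its tangent vector obeys the linearized equation
of a quadric.
\end{enumerate}

\paragraph{The electric network.}
For numbers one can also impose two equations on a vertex. The known
example is the star--triangle map \cite{K}, which corresponds to Moutard
lattices \cite{D2}. Lemma~\ref{move} shows that it is the only
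nondegenerate one.

\begin{proposition}
Let $\A=\C$, and let $X_1,\dots,X_6$ be connected holomorphic curves
nowhere tangent to a gauge orbit. Suppose that none of $\alpha_v$,
$\beta_v$, $z_v/(x_vy_v)$ is constant on $X_v$. Suppose also that a
biholomorphism between open subsets of $X_1\times X_3\times X_5$ and
$X_2\times X_4\times X_6$ takes triangles to equivalent ones. Then, after a
constant gauge transformation, every $X_v$ lies on the line $z=-1$,
$y=-x$, and
\[
x_{v+3}=-\frac{x_v}{x_1x_3+x_3x_5+x_5x_1}\qquad(v=1,3,5)\;.
\]
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{move} applies with all $T_v$ of complex dimension
one. Generically $\rho^\pm\ne0$ on $T_v$, and $D\neq0$. So $\dim D=1$,
$H_4^+=H_6^-$ and $\omega(T_2)=\Theta(D)$. The last equality shows that
$X_2$ lies on a straight line. By symmetry every $X_v$ lies on a line, and
every $H_v^\pm$ is constant.

Thus $\eta=c(\theta-\xi)$ and $\xi=c'(\theta-\eta)$ on $X_v$, with constants
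$c,c'$. We have $c\ne1$, because $z/(xy)$ is not constant. So the two
equations are independent, and the ratio $\xi:\eta:\theta$ is constant. On
a straight line this means that the nonconstant functions among $x,y,z$
are proportional. There are exactly two of them, since $X_v$ is not a
gauge orbit. They are $x$ and $y$, since $\alpha$ and $\beta$ are not
constant.

Now (\ref{Theta}), with $\eta=1$, $p=x_4/y_4$ and $q=y_6/x_6$, gives
$y_2y_4y_6=-x_2x_4x_6$. So a constant gauge transformation of the outer
faces achieves $y_v=-x_v$ and $z_v=-1$ for even $v$. Then (\ref{flip}) and
(\ref{side}) give $y_v=-x_v$ for odd $v$, the equality $z_1=z_3=z_5$, and
the stated formula. It remains to rescale the left inner face.
\end{proof}

\section{Discussion}

Over a finite dimensional algebra, a nondegenerate way of fixing the gauge
vertex by vertex is built from two ingredients only. One is Kirchhoff's
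linear law, imposed modulo a right ideal. The other is the ZBB
cross-ratio, which takes care of the ideal and sees the coefficients only
through a commutative norm. This settles the expectation of \cite{S1} about
matrix coefficients within this class of conditions. Full matrix algebras
give nothing beyond the Darboux system, while triangular and other
non-simple algebras give mixed maps.

Our theorems do not cover conditions that fail to be transversal to the
gauge orbits of some face. Conditions of higher codimension are treated
only for numbers. The local Weyl algebra with $q\ne1$ is also outside our
setting, because there different vertices take values in different
subalgebras. It would be interesting to know which of the mixed maps carry
an ultralocal Poisson structure and can be quantized.

\end{document}
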